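\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\sH}{\mathscr H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\pf}{\mathbf p}
\newcommand{\vt}{{\vec t}}
\newcommand{\vv}{{\vec v}}
\newcommand{\gen}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Existence of canonical factorizations]{On the existence of canonical factorizations of morphisms of Berkovich curves}
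\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berkovich curves, factorization of morphisms, Herbrand function, radial morphisms, harmonicity}

\begin{abstract}
We prove that canonical towers, which Bojkovi\'c constructed over Herbrand fields, exist over every henselian real-valued field. They are unique precisely over Herbrand fields, and these turn out to be the fields whose finite separable extensions are almost monogeneous.

For a finite morphism of Berkovich curves and an arbitrary skeleton, we give a necessary and sufficient condition for the local canonical factorizations to come from a global one with \'etale second factor. No radiality is assumed. At interior points the condition is a harmonicity property along the skeleton.

Finally, we show that an \'etale morphism of open discs is radial if and only if it is a composition of cyclic covers of degree $p$. Consequently every factorization near a radializing skeleton is global.
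\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this article is to find the exact range of validity of the factorization theorems of V.~Bojkovi\'c \cite{Boj}, which split a finite morphism of Berkovich curves according to its wild ramification.

Let $k$ be an algebraically closed, complete, nontrivially valued non-archimedean field of residual characteristic $p>0$. Let $f:Y\to X$ be a finite generically \'etale morphism of connected quasi-smooth $k$-analytic curves. A skeleton $\Gamma=(\Gamma_Y,\Gamma_X)$ of $f$ is a pair of graphs with $\Gamma_Y=f^{-1}(\Gamma_X)$ whose complements are disjoint unions of open discs. To each $y\in Y$ not of type 1, M.~Temkin \cite{Tem} attached the profile $\pf_{f,y}$, a piecewise monomial bijection of $[0,1]$ which records how $f$ changes radii in a general disc attached to $y$. Its exponents are called local degrees. He proved that $\pf_{f,y}$ is the Herbrand function of $\sH(y)/\sH(f(y))$. For this he developed ramification theory for \emph{almost monogeneous} extensions, leaving open how far beyond them such a theory can go.

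Bojkovi\'c calls a field \emph{Herbrand} if the Herbrand function is transitive in Galois towers over it. Over such a field he splits every extension into a unique tower whose steps have one break-point each, apart from a last step with none \cite[Theorem 2.11]{Boj}. This gives a canonical factorization of $f$ near each point. His global theorem \cite[Theorem 4.9 and Corollary 4.13]{Boj} glues these local factorizations when $k$ has characteristic $0$ and $f$ is \emph{uniformly weakly $n$-radial} with respect to $\Gamma$. This means that the residual separable degree is constant on $\Gamma_Y$, that the $n$ highest slopes of the valuation polygon of $f$ are the same at all rational points of $Y$, and that the breaks between these slopes are constant on each disc of $Y\setminus\Gamma_Y$. The result is a factorization $f=h\circ g$ in which $h$ is \'etale.

In Section 2 we remove the hypothesis on the field. We show in Theorem \ref{thm:towers} that a tower of the above kind exists, and can be chosen canonically, for every finite separable extension of every henselian real-valued field $K$. We then prove that such towers are unique if and only if $K$ is Herbrand, if and only if all finite separable extensions of $K$ are almost monogeneous. So, at the level of fields, Temkin's class is the largest one for which the Herbrand function is transitive.

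Our main result, Theorem \ref{thm:global}, replaces uniform radiality by a necessary and sufficient condition, in any characteristic. Suppose that $q$ is a local degree of $\pf_{f,y}$, so that $\pf_{f,y}(r)=a_q(y)\,r^q$ on some interval. For a branch $\vt$ at $y$, along which $f$ has degree $d_\vt$, put
$$
N_q(\vt):=\partial_\vt a_q+d_\vt-q ,
$$
where $\partial_\vt$ is the logarithmic slope towards $y$. We prove that \emph{$f$ has a factorization $h\circ g$ with $\deg g=q$ and $h$ \'etale, canonical at all points of $\Gamma_Y$, if and only if $q$ is a local degree of the profile at all points of $\Gamma_Y$ and $N_q(\vt)=0$ for all branches leaving $\Gamma_Y$.} The condition involves a single local degree, and nothing is asked of the others or of the separable degree. If only its first half holds, the factorization still exists outside a locally finite family of closed discs. As a consequence every $f$ has a unique finest factorization of this kind (Corollary \ref{cor:finest}).

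In Section 5 we read the obstruction on the skeleton. The numbers $N_q(\vt)$ are nonnegative on the branches leaving $\Gamma_Y$. At an interior point $y\in\Gamma_Y$ of type 2, with image $x$, this gives
$$
\sum_{\vt\subset\Gamma_Y}N_q(\vt)\ \le\ q\,(2\gen(y)-2)-\deg(f,y)\,(2\gen(x)-2),
$$
where $\gen$ is the genus. For curves without boundary, the global factorization exists exactly when equality holds everywhere. Thus the harmonicity properties, which in \cite{Boj} are a consequence of factorization, have a converse. For a finite skeleton the equalities reduce to a single one (Corollary \ref{cor:count}).

One may hope for a numerical criterion covering all factorizations given near $\Gamma$. We show that there is none. In Examples \ref{exa:noncanonical} and \ref{exa:ramified}, both in equal characteristic, two factorizations have the same profiles and only one of them extends. In the first they are not canonical, and in the second $h$ is ramified. The difficulty disappears on a radializing skeleton. We prove that an \'etale morphism of open discs is radial if and only if its monodromy group is a $p$-group (Theorem \ref{thm:radial}), and deduce that \emph{every} factorization near a radializing skeleton extends to the whole curve (Theorem \ref{thm:localglobal}).

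Several of our arguments have close relatives. For discrete valuations, the links between monogenicity, differentials and Herbrand's theorem were studied by de Smit \cite{dS} and Spriano \cite{Spr}. Theorem \ref{thm:global} is an analogue, for morphisms, of the decomposition of $p$-adic differential equations by radii of convergence, due to Kedlaya on discs \cite[Chapter 12]{Ked} and to Poineau and Pulita on curves \cite{PP}. We do not use those results. Baldassarri and Bojkovi\'c \cite{BB} relate radiality to differential equations, and they too study the divided derivatives of $f$. Our construction of a factor as a product of nearby points follows Lubin's treatment of canonical subgroups \cite{Lub}.

\section{Canonical towers in henselian extensions}

\subsection{Admissible towers}
\subsubsection{}
In this section $K$ is a henselian field with a nontrivial real valuation and residual characteristic $p>0$. By an \emph{extension} we mean a finite subextension of a fixed separable closure $K^s$. Let $E(L/K)$ be the set of $K$-embeddings $L\to K^s$, and let $\iota$ be the inclusion. Put
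$$
d_L(\sigma,\tau):=\sup_{z\in L^\circ}|\sigma z-\tau z|,\qquad
\HH_{L/K}(r):=\prod_{\sigma\in E(L/K)}\max\{r,d_L(\sigma,\iota)\}\quad (0\le r\le 1).
$$
For Galois extensions this is the Herbrand function of \cite{Tem,Boj}. A function has \emph{local degree $q$ at $r$} if it is a monomial of degree $q$ near $r$.

The group $\Gal(K^s/K)$ acts transitively and isometrically on the ultrametric space $E(L/K)$. Hence the ball $B_r:=\{\sigma\mid d_L(\sigma,\iota)\le r\}$ equals $E(L/L^{(r)})$, where $L^{(r)}\subset L$ is the fixed field of its stabilizer. Away from the break-points, the local degree of $\HH_{L/K}$ at $r$ is $|B_r|=[L:L^{(r)}]$.

Recall that $L/K$ is \emph{almost monogeneous} if for every $\theta<1$ there are $a\in K^\circ$ and $t\in L^\circ$ with $|a|\ge\theta$ and $aL^\circ\subset K^\circ[t]$. The field $K$ is \emph{Herbrand} if $\HH_{L/K}=\HH_{F/K}\circ\HH_{L/F}$ whenever $F\subset L$ are both Galois over $K$.

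\begin{defn}
A nontrivial extension is \emph{simply ramified}, with break $b<1$, if all nonzero distances between its embeddings equal $b$. A tower $L=L_1/\dots/L_{n+1}/K$ is \emph{admissible} if
\begin{enumerate}
\item $L_i/L_{i+1}$ is simply ramified for $i\le n$, say of degree $q_i$ and break $b_i$;
\item $b_i^{q_i}<b_{i+1}$ for $i<n$;
\item $\HH_{L_{n+1}/K}$ is the identity.
\end{enumerate}
The fields $L_1,\dots,L_{n+1}$ are its \emph{terms}.
\end{defn}
Since $b_i^{q_i}=\HH_{L_i/L_{i+1}}(b_i)$, these are the conditions of \cite{Boj}.

\begin{thm}\label{thm:towers}
Every extension $L/K$ has an admissible tower. One is obtained by letting $b_i$ be the least nonzero distance in $E(L_i/K)$ and putting $L_{i+1}:=L_i^{(b_i)}$, for as long as $L_i\ne K$ and $b_i<1$. Moreover, the following are equivalent.
\begin{enumerate}
\item Every extension of $K$ has only one admissible tower.
\item The field $K$ is Herbrand.
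\item Every extension of $K$ is almost monogeneous.
\end{enumerate}
\end{thm}
We call the tower just described \emph{canonical}. That (3) implies (2) and (1) is due to Temkin and Bojkovi\'c respectively. We include the short argument because we need it later.

\subsection{Preliminary results}
\subsubsection{}
Call $t\in L^\circ$ \emph{$\theta$-generic} if $|\sigma t-\tau t|\ge\theta\, d_L(\sigma,\tau)$ for all $\sigma,\tau\in E(L/K)$. Such an element generates $L/K$.

\begin{lemma}\label{lem:generic}
For each $\theta\in(0,1)$ there is a $\theta$-generic element $t$. If $|K^*|$ is dense and $\nu$ is a seminorm on the $K$-vector space $L$, bounded on $L^\circ$, we may also require $\nu(t)\ge\theta\sup_{L^\circ}\nu$.
\end{lemma}
\begin{proof}
If $K$ is discretely valued with perfect residue field, then $L^\circ=K^\circ[t]$ for some $t$ \cite[III, \S6]{Ser}, and this $t$ works. Otherwise, for any $\theta'<1$, the ring $K^\circ$ contains arbitrarily large finite sets $S$ whose elements are at mutual distance at least $\theta'$. For a seminorm $\nu$ and $t,t'\in L^\circ$, at most one $c\in S$ satisfies $\nu(t+ct')<\theta'\max\{\nu(t),\nu(t')\}$. So some $c$ avoids this for finitely many given seminorms at once. Choose a nearly maximizing element for each seminorm in the statement, and combine these elements one at a time.
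\end{proof}

The next lemma adapts Tate's argument \cite[IV, \S1]{Ser}; compare \cite{dS} and \cite[\S4.3]{Tem}.

\begin{lemma}\label{lem:tate}
Let $K\subset F\subset L$. For $\sigma\in E(F/K)$ we have
\begin{equation}\label{eq:tate}
d_F(\sigma,\iota)\ \ge\prod_{\sigma'\in E(L/K),\ \sigma'|_F=\sigma}d_L(\sigma',\iota).
\end{equation}
Equality holds for all $\sigma$ if and only if $\HH_{L/K}=\HH_{F/K}\circ\HH_{L/F}$. It does hold if $L/K$ is almost monogeneous.
\end{lemma}
\begin{proof}
Let $t\in L^\circ$ generate $L/K$ and let $P\in F^\circ[X]$ be its minimal polynomial over $F$. Then $\prod_{\sigma'}(t-\sigma't)=P^\sigma(t)=(P^\sigma-P)(t)$. Taking $t$ to be $\theta$-generic and letting $\theta\to1$ gives \eqref{eq:tate}.

Suppose that $aL^\circ\subset K^\circ[t]$, and let $z\in F^\circ$. Write $az=Q(t)$ with $Q\in K^\circ[X]$. Then $Q-az=PR$ with $R\in F^\circ[X]$, so $a(z-\sigma z)=P^\sigma(t)R^\sigma(t)$. Letting $|a|\to1$ gives equality in \eqref{eq:tate}.

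Finally, let $\sigma_0$ be an extension of $\sigma$ closest to $\iota$. Then $d_L(\sigma',\iota)=\max\{d_L(\sigma_0,\iota),d_L(\sigma',\sigma_0)\}$ for all $\sigma'$, and therefore
$$
\prod_{\sigma'}\max\{r,d_L(\sigma',\iota)\}=\HH_{L/F}\big(\max\{r,d_L(\sigma_0,\iota)\}\big)=\max\Big\{\HH_{L/F}(r),\prod_{\sigma'}d_L(\sigma',\iota)\Big\}.
$$
Multiplying over $\sigma$ shows that equality in \eqref{eq:tate} gives transitivity. A strict inequality contradicts transitivity for small $r>0$.
\end{proof}

\begin{lemma}\label{lem:terms}
Suppose that every Galois extension of $K$ is almost monogeneous. Then $\HH$ is transitive in all towers of extensions of $K$. The terms of any admissible tower of $L/K$ are exactly the fields $L^{(r)}$, $0<r<1$.
\end{lemma}
\begin{proof}
Let $K\subset F'\subset F\subset L\subset M$ with $M/K$ Galois. Since $M/F'$ and $M/F$ are almost monogeneous, Lemma \ref{lem:tate} gives
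$$
\HH_{L/F'}\circ\HH_{M/L}=\HH_{M/F'}=\HH_{F/F'}\circ\HH_{L/F}\circ\HH_{M/L},
$$
which proves transitivity. For an admissible tower we get $\HH_{L/K}=\HH_n\circ\dots\circ\HH_1$, where $\HH_j(r)=\max\{b_j^{q_j-1}r,r^{q_j}\}$. Because $b_j^{q_j}<b_{j+1}$, the break-points cut $(0,1)$ into $n+1$ intervals. On the $i$-th one, $\HH_1,\dots,\HH_{i-1}$ act with their top degrees and the other factors act linearly. For $r$ in this interval both $\HH_{L/K}$ and $\HH_{L/L_i}$ have local degree $[L:L_i]$, so $B_r=E(L/L_i)$.
\end{proof}

\subsubsection{}
In the next two lemmas $|K^*|$ is dense. Scaling by elements of $K$ then gives $|\sigma z-z|\le d_L(\sigma,\iota)\,|z|$ for all $z\in L$.

\begin{lemma}\label{lem:rolle}
If $|K^*|$ is dense and $K$ has characteristic $0$, then $d_L(\sigma,\iota)\ge|p|^{1/(p-1)}$ for all $\sigma\ne\iota$ in $E(L/K)$.
\end{lemma}
\begin{proof}
Let $M/K$ be a Galois extension containing $L$ and the $p$-th roots of unity, and let $K_1$ be the fixed field of its wild inertia group. As $K_1/K$ is tame, all nonzero distances in $E(K_1/K)$ equal $1$. By \eqref{eq:tate} the same holds for $L\cap K_1$. We may assume $d_L(\sigma,\iota)<1$. Then $\sigma$ is trivial on $L\cap K_1$, so it extends to a $K_1$-embedding of $LK_1$.

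Let $t\in K_1^\circ$ be $\theta$-generic, with minimal polynomial $P$ over $L\cap K_1$. This is also its minimal polynomial over $L$, so $P'(t)(LK_1)^\circ\subset L^\circ[t]$. Since $\sigma$ fixes $t$ and $P'(t)$, and $|P'(t)|\ge\theta^{[K_1:K]}$, letting $\theta\to1$ gives $d_{LK_1}(\sigma,\iota)=d_L(\sigma,\iota)$.

The group $\Gal(M/K_1)$ is a $p$-group, so $LK_1/K_1$ is a tower of Kummer extensions of degree $p$. At the first step on which $\sigma$ is nontrivial we find $z\neq0$ with $\sigma z=\zeta z$, where $\zeta$ is a primitive $p$-th root of unity. Hence $d_L(\sigma,\iota)\ge|\zeta-1|=|p|^{1/(p-1)}$.
\end{proof}

\begin{lemma}\label{lem:twovariables}
Suppose that $|K^*|$ is dense and $L/K$ is not almost monogeneous. Then some nonzero distance in $E(L/K)$ is less than $1$. Moreover, there is $\gamma<1$ such that for every $\theta\in(0,1)$ there are units $x,y\in L^\circ$ with
\begin{equation}\label{eq:derivatives}
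\max\Big\{\Big|\frac{\partial W}{\partial X}(x,y)\Big|,\Big|\frac{\partial W}{\partial Y}(x,y)\Big|\Big\}\le\theta^{-1}\max\{|W(x,y)|,\gamma\}
\end{equation}
for all $W\in\Lambda[X,Y]$. Here $\Lambda\subset L^\circ$ is the subring generated by the $p$-th powers.
\end{lemma}
\begin{proof}
Let $C\supset K^s$ be a spherically complete field with $|C^*|=\mathbb R_{>0}$, valuation ring $O$ and maximal ideal $\fm$. Put $E=E(L/K)$ and view $A:=L^\circ\otimes_{K^\circ}O$ as a subring of $O^E$ through $z\mapsto(\sigma z)_\sigma$. For $t\in L^\circ$ let $O[t]\subset A$ be the subalgebra generated by the image of $t$. Choose $b\in(0,1)$ such that no distance lies in $(b,1)$, and put $K':=L^{(b)}$.

\emph{Step 1.} Let $t$ be $\theta$-generic and let $a\in K$ satisfy $\theta^2\le|a|<\theta$. Let $E'\subset E$ be a ball of radius $b$. The resultant of $\prod_{\sigma\in E'}(X-\sigma t)$ and $\prod_{\sigma\notin E'}(X-\sigma t)$ has absolute value at least $\theta^{|E|^2}$, and its product with the characteristic function of $E'$ lies in $O[t]$. Elements of $K'^\circ$ are constant on these balls. By faithful flatness of $O$ over $K^\circ$ we get
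\begin{equation}\label{eq:stepone}
a^{|E|^2}K'^\circ\subset K^\circ[t].
\end{equation}
In particular $K'\ne L$, which is the first assertion.

\emph{Step 2.} Let $I\subset A$ be the ideal of elements vanishing at $\iota$. As an $O$-module it is generated by the elements $\Delta z:=(\sigma z-z)_\sigma$, $z\in L^\circ$. Both $I$ and $I^2$ are bounded submodules spanning $C^{E\setminus\{\iota\}}$, so each defines a norm on this space. Over a spherically complete field, two norms on a finite-dimensional space have a common orthogonal basis \cite[\S1]{BE}. So there are a basis $(e_i)$ and scalars $\gamma_i$, with $|\gamma_1|\le|\gamma_2|\le\dots\le1$, such that
$$
\bigoplus\fm e_i\subset I\subset\bigoplus Oe_i,\qquad \bigoplus\gamma_i\fm e_i\subset I^2\subset\bigoplus\gamma_iOe_i .
$$
Write $\Delta z=\sum\partial_i(z)e_i$. The maps $\partial_i:L\to C$ are $K$-linear and $\sup_{L^\circ}|\partial_i|=1$. Hence $|\partial_iz|\le|z|$.

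\emph{Step 3.} Suppose that $|\gamma_i|=1$ for all $i\ge2$. Take $\theta>1/2$, and take $t$ and $a$ as in Step 1 with $|\partial_1t|\ge\theta$ (Lemma \ref{lem:generic}). If $v=\sum v_ie_i\in I$, then $av-(av_1/\partial_1t)\Delta t$ lies in $\bigoplus_{i\ge2}\fm e_i\subset I^2$. Thus $aI\subset O\Delta t+I^2$. It follows that $a^jI^j\subset O(\Delta t)^j+I^{j+1}$ for all $j$, and so $a^{n^2}A\subset O[t]+I^n$ for all $n$.

Let $P$ be the minimal polynomial of $t$ over $K'$. Since $t$ is $\frac12$-generic, we can fix $n$, independent of $\theta$ and $t$, with $b^n\le|P'(t)|$. Project to $O^{B_b}$. The image of $A$ is $L^\circ\otimes_{K'^\circ}O$. The image of $I^n$ consists of vectors with entries of absolute value at most $b^n$, and by Lagrange interpolation these lie in the image of $O[t]$. Hence $a^{n^2}L^\circ\subset K'^\circ[t]$. Together with \eqref{eq:stepone}, and as $\theta\to1$, this makes $L/K$ almost monogeneous, a contradiction.

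\emph{Step 4.} So there are at least two indices, and $\gamma:=\max\{|\gamma_2|,|p|\}<1$. Since $\Delta(zw)-z\Delta w-w\Delta z=\Delta z\,\Delta w\in I^2$, the maps $\partial_1,\partial_2$ are derivations of $L^\circ$ vanishing on $\Lambda$, up to errors of absolute value at most $\gamma$. Since the $\Delta z$ generate $I$, there are $x,y\in L^\circ$ with $|\partial_1x\,\partial_2y-\partial_2x\,\partial_1y|\ge\theta$. Adding $1$ if necessary, we make them units. Apply $\partial_1$ and $\partial_2$ to $W(x,y)$ and solve for the two partial derivatives by Cramer's rule. This gives \eqref{eq:derivatives}.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:towers}]
\emph{Existence.} By construction $L_i/L_{i+1}$ is simply ramified with break $b_i$. If $\sigma\ne\iota$ lies in $E(L_{i+1}/K)$, its $q_i$ extensions to $L_i$ are at distance greater than $b_i$ from $\iota$. So $b_{i+1}>b_i^{q_i}$ by \eqref{eq:tate}. The process stops when all nonzero distances equal $1$, that is, when the Herbrand function is the identity.

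\emph{The equivalence.} Let (3$'$) be condition (3) for Galois extensions only. By Lemma \ref{lem:terms}, (3$'$) implies (1) and (2). It therefore suffices to show that if some extension is not almost monogeneous then (1) fails, and that if some Galois extension is not almost monogeneous then (2) fails.

If $|K^*|$ is dense, let $L$ be the extension in question. If $|K^*|$ is discrete, the residue field must be imperfect. In that case let $L:=K(\zeta_\ell,\varpi)$, where $\ell>p$ is a prime and $\varpi^\ell$ is a uniformizer of $K$. This $L$ is Galois over $K$. Let $b$ be the least nonzero distance in $E(L/K)$. Then $b<1$, by Lemma \ref{lem:twovariables} in the dense case and because $b=|\varpi|$ in the discrete case.

In characteristic $0$ put $\Phi(X):=X^p$ and $c:=|p|^{1/(p-1)}$. In characteristic $p$ put $\Phi(X):=X^p-eX$ and $c:=|e|^{1/(p-1)}$, with $e\in K^*$ small. In all cases $c\le b$, by Lemma \ref{lem:rolle} or by the choice of $\ell$ or $e$. If $u$ is a unit, the roots of $\Phi(X)=u$ are at mutual distance $c$.

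Let $\theta<1$ be close to $1$. In the dense case take $x,y$ from Lemma \ref{lem:twovariables}. In the discrete case take $x=1+\varpi$ and a unit $y$ whose residue is not a $p$-th power. Choose $x',y'$ with $\Phi(x')=x$ and $\Phi(y')=y$, and put $L':=L(x',y')$. We claim that $[L':L]=p^2$ and that
\begin{equation}\label{eq:orthogonal}
z=\sum_{0\le i,j<p}a_{ij}x'^iy'^j\in L'^\circ,\quad a_{ij}\in L\qquad\Longrightarrow\qquad |a_{ij}|\le\theta^{-2}.
\end{equation}
In the discrete case $x'-1$ satisfies an Eisenstein equation and $y'$ gives a residue extension of degree $p$, so these monomials form a basis of $L'^\circ$ over $L^\circ$. In the dense case consider any such sum $z$ with $\max|a_{ij}|=1$, and put $W=\sum a_{ij}^pX^iY^j$. Then $|z^p-W(x,y)|\le c^{p-1}$. By iterating \eqref{eq:derivatives}, all partial derivatives of $W$ at $(x,y)$ are bounded by $\theta^{-2p}\max\{|W(x,y)|,\gamma\}$. Since $W$ has degree less than $p$ in each variable, Taylor's formula gives the same bound for its coefficients, one of which is a unit. Once $\theta^{2p}>\max\{\gamma,c^{p-1}\}$, it follows that $|z|^p=|W(x,y)|\ge\theta^{2p}$. This proves the claim.

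By \eqref{eq:orthogonal}, in each of the towers
$$
L'/L(x')/L\qquad\text{and}\qquad L'/L(y')/L
$$
all nonzero distances of both steps lie in $[c,\theta^{-2}c]$. The steps have prime degree, so they are simply ramified. For $\theta$ close to $1$ we have $(\theta^{-2}c)^p<c\le b$. Continuing both towers by the canonical tower of $L/K$, we get two admissible towers of $L'/K$. So (1) fails.

Suppose that $L/K$ is Galois. Take $\sigma$ with $d_L(\sigma,\iota)=b$, and let $\sigma'$ extend it to $L'$. The product of the distances from $\sigma'x'$ to the $p$ roots of $\Phi(X)=x$ is $|\sigma x-x|\le b$. These roots are at mutual distance $c\le b$, so $|\sigma'x'-x'|\le b^{1/p}$. The same holds for $y'$. By \eqref{eq:orthogonal}, $d_{L'}(\sigma',\iota)\le\theta^{-2}b^{1/p}$. The product over the $p^2$ choices of $\sigma'$ is at most $\theta^{-2p^2}b^p$, which is less than $b$ for $\theta$ close to $1$. Let $M$ be the Galois closure of $L'/K$. Applying \eqref{eq:tate} to $K\subset L'\subset M$, we see that \eqref{eq:tate} is strict for $K\subset L\subset M$. So (2) fails.
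\end{proof}

\begin{rmk}
By \cite[Theorem 3.4.1]{Ber}, the finite \'etale covers of the germ of any analytic space at a point $x$ correspond to the finite \'etale $\sH(x)$-algebras. So Theorem \ref{thm:towers} gives canonical local factorizations of finite \'etale morphisms in every dimension, and without assuming the ground field algebraically closed.
\end{rmk}

\section{Factorization of morphisms of open discs}
From now on $k$ is as in the introduction, of any characteristic. A \emph{curve} is a separated, paracompact, quasi-smooth, strictly $k$-analytic curve; see \cite{Duc} for their structure. We write $Y^{\rm hyp}$ for the set of points not of type 1. Finite morphisms are assumed surjective and generically \'etale.

\subsection{Profiles and factorizations}
\subsubsection{}
For a power series $f$ define $f^{[j]}$ by $f(T+U)=\sum_jf^{[j]}(T)U^j$. A finite morphism $f:D\to D'$ of open unit discs is \emph{radial} if the function $s\mapsto\max_{j\ge1}|f^{[j]}(a)|s^j$ on $[0,1]$ does not depend on $a\in D(k)$. This function is then its \emph{profile}. We use the following results of \cite[\S\S2--4]{Tem}; see also \cite[Theorem 3.21]{Boj}.

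\begin{thm}[M.~Temkin]\label{thm:temkin}
Let $f:Y\to X$ be a finite morphism of curves, $y\in Y^{\rm hyp}$ and $x=f(y)$. Put $\pf_{f,y}:=\HH_{\sH(y)/\sH(x)}$.
\begin{enumerate}
\item All finite extensions of $\sH(x)$ are almost monogeneous. Near $0$ we have $\pf_{f,y}(r)=\delta_f(y)\,r$, where $\delta_f$ is the different function.
\item If $y$ is of type 2, then $f$ is radial with profile $\pf_{f,y}$ on all but finitely many open discs attached to $y$.
\item Along compact segments of $Y^{\rm hyp}$ the profile varies continuously and piecewise $|k^*|$-monomially.
\item An \'etale morphism of open discs which is Galois or of degree $p$ is radial. If two of the finite morphisms of open discs $g$, $h$, $h\circ g$ are radial, so is the third, and the profiles compose.
\item If $f$ is \'etale, any skeleton of $f$ can be enlarged to a \emph{radializing} one. This means that $f$ is radial with profile $\pf_{f,y}$ on every component of $Y\setminus\Gamma_Y$ attached to $y\in\Gamma_Y$.
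\end{enumerate}
\end{thm}
Temkin defines the Herbrand function of a non-Galois extension through a Galois closure. By Lemma \ref{lem:terms} the two definitions agree here.

Let $D(\rho)$ be the closed disc $|T|\le\rho$, with maximal point $\eta_\rho$ and norm $|\cdot|_\rho$. If $\rho\in|k^*|$ and $f:D(\rho)\to D(\rho^d)$ is finite of degree $d$, then
\begin{equation}\label{eq:profile}
\pf_{f,\eta_\rho}(r)=\rho^{-d}\max_{j\ge1}|f^{[j]}|_\rho\,(\rho r)^j .
\end{equation}
This follows from (2). Indeed, the terms with $j>d$ are dominated by the term $j=d$, and $|f^{[j]}(a)|=|f^{[j]}|_\rho$ for $j\le d$ when $a$ avoids finitely many residue classes.

\subsubsection{}\label{sec:sheaf}
A \emph{factorization of $f$ over} an open set $V\subset X$ is a pair of finite morphisms of curves $f^{-1}(V)\xrightarrow{g}Z\xrightarrow{h}V$ with $f=h\circ g$, taken up to isomorphism. It has \emph{index} $q$ if $g$ has constant degree $q$. Factorizations correspond to the coherent subalgebras $\cB=h_*\cO_Z$ of $f_*\cO_Y|_V$ with locally free quotient. Indeed, such a subalgebra is integrally closed, and a normal curve over $k$ is quasi-smooth. Thus factorizations form a sheaf of sets $\cF$ on $X$. We use two properties of $\cF$.

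First, if $V$ is connected and $\cB\subset\cB'$ near one point, then $\cB\subset\cB'$ on $V$. This is because the map of vector bundles $\cB\to f_*\cO_Y/\cB'$ vanishes on a nonempty open set. We call this the \emph{identity principle}.

Second, for $x\in X^{\rm hyp}$ the stalk $\cF_x$ is the set of $\sH(x)$-subalgebras of $\prod_{f(y)=x}\sH(y)$, by \cite[Theorem 3.4.1]{Ber}.

\begin{defn}
A factorization of index $q$ is \emph{canonical at} $y\in Y^{\rm hyp}$ if $[\sH(y):\sH(g(y))]=q$ and $\sH(g(y))$ is a term of the canonical tower of $\sH(y)/\sH(f(y))$.
\end{defn}
By Lemma \ref{lem:terms}, this tower has a term of index $q$ in $\sH(y)$ exactly when $q$ is a local degree of $\pf_{f,y}$. In that case we write $\pf_{f,y}(r)=a_q(y)\,r^q$ on the corresponding interval.

\begin{lemma}\label{lem:open}
A factorization of index $q$ is canonical at $y$ if and only if $\pf_{f,y}$ and $\pf_{g,y}$ both have local degree $q$ at some $r\in(0,1)$. In that case $a_q(y)=\delta_h(g(y))$, and on any segment starting at $y$ the factorization is canonical at all points close to $y$.
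\end{lemma}
\begin{proof}
The set $E(\sH(y)/\sH(g(y)))$ has at most $q$ elements. So the condition says that it equals $B_r$ and has exactly $q$ elements, and the equivalence follows from Lemma \ref{lem:terms}. Near $r$ we then have $\pf_{g,y}(s)=s^q$. By transitivity $\pf_{h,g(y)}$ is linear near $r^q$, with coefficient $a_q(y)$. This coefficient is $\delta_h(g(y))$.

In logarithmic coordinates, profiles are convex functions with integer slopes. If such functions converge pointwise to one which has slope $q$ on an open interval, they eventually have slope $q$ on any compact subinterval. The last assertion now follows from Theorem \ref{thm:temkin}(3), applied to $f$ and $g$.
\end{proof}

\subsection{The obstruction in a disc}
\subsubsection{}
Let $f:D\to D'$ be a finite morphism of open unit discs of degree $d$, with $f(0)=0$. For $\rho$ close to $1$ we have $f^{-1}(D(\rho^d))=D(\rho)$. In any factorization $D\to Z\to D'$ the curve $Z$ is an open unit disc. Indeed, the norm of $T$ along $g$ has a single, simple zero on $Z$, and its absolute value is less than $1$ and tends to $1$ at infinity. So this norm is a coordinate on $Z$, in which $g(0)=0$ and $h(0)=0$.

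\begin{lemma}\label{lem:disc}
Suppose that $q$ is a local degree of $\pf_{f,\eta_\rho}$ for all $\rho\in|k^*|$ close to $1$. The following are equivalent.
\begin{enumerate}
\item The function $f^{[q]}$ has no zero in $D$.
\item There is a factorization $f=h\circ g$ of index $q$, with $h$ \'etale, which is canonical at $\eta_\rho$ for all $\rho\in|k^*|$ close to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (2). By \eqref{eq:profile}, the equality $a_q(\eta_\rho)=\delta_h(\eta_{\rho^q})$ reads $|f^{[q]}|_\rho=|h'|_{\rho^q}$. The right-hand side is constant because $h'$ has no zero. Hence $f^{[q]}$ has no zero.

Assume (1). Fix $\rho\in|k^*|$ close to $1$ and put $R:=\cO(D(\rho))$. By \eqref{eq:profile} there is $s<\rho$ in $|k^*|$ with $|f^{[j]}|_\rho s^j<|f^{[q]}|_\rho s^q$ for all $j\ge1$, $j\ne q$. As $f^{[q]}$ is a unit of $R$, Weierstrass preparation \cite[5.2.2]{BGR} in the Tate algebra $R\{s^{-1}U\}$ gives
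\begin{equation}\label{eq:prep}
f(T+U)-f(T)=P(T,U)\,W(T,U).
\end{equation}
Here $W$ is a unit, $P\in R[U]$ is monic of degree $q$, and $P-U^q$ has norm less than $s^q$. For $a\in D(\rho)(k)$ let $U_1,\dots,U_q$ be the roots of $P(a,U)$. The points $a+U_i$ are the points of $f^{-1}(f(a))$ within distance $s$ of $a$, counted with multiplicity. For all but finitely many $a$ they are distinct.

Put $g(T):=(-1)^qP(T,-T)$, so that $g(a)=\prod_i(a+U_i)$. By the ultrametric inequality, $g(a+U_i)=g(a)$ for all $i$. Since $|g-T^q|_\rho<\rho^q$, the morphism $g:D(\rho)\to D(\rho^q)$ is finite of degree $q$, and we may write $f=\sum_{j<q}h_j(g)T^j$ with $h_j\in\cO(D(\rho^q))$. The polynomial $\sum_jh_j(g(a))X^j$ takes the same value at all the points $a+U_i$. So $h_j=0$ for $j\ge1$, and $f=h\circ g$ with $h:=h_0$.

In the same way, the remainder of $g(T+U)-g(T)$ upon division by $P$ vanishes. Write $g(T+U)-g(T)=P\,W_1$ and $h(V)-h(V')=(V-V')\,H(V,V')$. Then \eqref{eq:prep} gives
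$$
W=W_1\cdot H\big(g(T+U),g(T)\big),
$$
so both factors are units. Setting $U=0$ shows that $h'\circ g$ is a unit, so $h$ is \'etale. Since $W_1$ is a unit, \eqref{eq:profile} shows that $\pf_{g,\eta_\rho}$ has local degree $q$ at $s/\rho$. By Lemma \ref{lem:open} the factorization is canonical at $\eta_\rho$.

Finally, the $a+U_i$ are the $q$ points of the fibre closest to $a$. So $P$, $g$ and $h$ do not depend on $\rho$ or $s$, and they glue as $\rho\to1$.
\end{proof}

\subsection{Radial morphisms}
In the next theorem, the implication from (2) to (1) is Temkin's.

\begin{thm}\label{thm:radial}
For a finite morphism $f:D\to D'$ of open unit discs the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is radial.
\item It is a composition of \'etale Galois covers of degree $p$ between open discs.
\item It is \'etale, and the group of its Galois closure is a $p$-group.
\end{enumerate}
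A radial morphism whose profile has one break-point is Galois, with elementary abelian group.
\end{thm}
\begin{proof}
Since all intermediate curves are discs, (2) and (3) are equivalent by Galois theory. They imply (1) by Theorem \ref{thm:temkin}(4).

Let $f$ be radial of degree greater than $1$. Its profile is linear near $0$, so $f'$ has no zero and $f$ is \'etale. Let $b$ be the first break-point and $q$ the local degree just after it. Then $|f^{[q]}(a)|$ is a nonzero constant, and $q$ is a local degree of $\pf_{f,\eta_\rho}$ for $\rho$ close to $1$. Let $P$, $g$ and $h$ be as in the proof of Lemma \ref{lem:disc}.

For each $a$, the nonzero roots of $P(a,U)$ have absolute value $b$. No two points of a fibre of $f$ are closer than $b$, so the $q$ roots are at mutual distance exactly $b$. Choose $\beta\in k$ with $|\beta|=b$. The monic polynomial $\beta^{-q}P(T,\beta u)$ lies in $k^\circ[[T]][u]$, and at $T=0$ its roots are distinct modulo $k^{\circ\circ}$. By the $T$-adic Hensel lemma it has $q$ roots $u_i\in k^\circ[[T]]$.

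The maps $T\mapsto T+\beta u_i(T)$ are $q$ automorphisms of $D$ preserving $g$, so $g$ is Galois. Sending such a map to the residue of $u_i(0)$ embeds the Galois group in the additive group of $\widetilde k$. So this group is elementary abelian. By Theorem \ref{thm:temkin}(4), first $g$ and then $h$ are radial, and induction on the degree gives (2). If $b$ is the only break-point, then $q=\deg f$, which proves the last assertion.
\end{proof}

\section{Global factorization of morphisms of curves}
Let $f:Y\to X$ be a finite morphism of connected curves and let $\Gamma=(\Gamma_Y,\Gamma_X)$ be a skeleton of $f$. As in \cite{Boj}, skeleta contain no points of type 1, and $f$ may be ramified in the discs of $Y\setminus\Gamma_Y$. We assume that $\Gamma$ is nonempty, the empty case being Lemma \ref{lem:disc}.

\subsection{Canonical factorizations}
\subsubsection{}
Let $\vt$ be a branch at a type 2 point $y$. Parametrize it by points $\eta_{\vt,\rho}$ of radius $\rho<1$ which tend to $y$ as $\rho\to1$. For a positive function $\varphi$ put
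$$
\partial_\vt\varphi:=\lim_{\rho\to1}\frac{d\log\varphi(\eta_{\vt,\rho})}{d\log\rho}.
$$
Let $d_\vt$ be the degree of $f$ along $\vt$. If $q$ is a local degree of $\pf_{f,y}$, then by Theorem \ref{thm:temkin}(3) and the proof of Lemma \ref{lem:open} the function $a_q$ is defined and monomial on $\vt$ near $y$.

\begin{defn}
In this situation put $N_q(\vt):=\partial_\vt a_q+d_\vt-q$. If $\vt$ points into a component $D$ of $Y\setminus\Gamma_Y$, we also write $N_q(D)$.
\end{defn}
Identify $D$ and $f(D)$ with the open unit disc so that $f(0)=0$. Then \eqref{eq:profile} gives $a_q(\eta_\rho)=|f^{[q]}|_\rho\,\rho^{q-d_\vt}$ for $\rho$ close to $1$. Therefore
\begin{equation}\label{eq:zeros}
N_q(D)=\text{the number of zeros of $f^{[q]}$ in $D$, counted with multiplicity.}
\end{equation}

\begin{thm}\label{thm:global}
Let $q\ge1$. There is a factorization $f=h\circ g$ of index $q$ over $X$, canonical at every point of $\Gamma_Y$ and with $h$ \'etale, if and only if
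\begin{enumerate}
\item[(a)] $q$ is a local degree of $\pf_{f,y}$ for every $y\in\Gamma_Y$, and
\item[(b)] $N_q(D)=0$ for every component $D$ of $Y\setminus\Gamma_Y$.
\end{enumerate}
This factorization is unique. If only \emph{(a)} holds, such a factorization exists over the complement of a locally finite union of closed discs. These lie in the discs $f(D)$ with $N_q(D)>0$, at most one in each.
\end{thm}
If $f$ is \'etale, the condition on $h$ is automatic.

Call an open set $V\subset X$ \emph{standard} if its complement is a locally finite union of closed discs in $X\setminus\Gamma_X$, at most one in each component. Standard sets are connected and form a basis of neighborhoods of $\Gamma_X$. They meet each component of $X\setminus\Gamma_X$ in the whole disc or in a boundary annulus.

\begin{lemma}\label{lem:germ}
If \emph{(a)} holds, then over some standard set $V$ containing no branch point of $f$ there is a factorization of index $q$ which is canonical at every point of $\Gamma_Y$.
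\end{lemma}
\begin{proof}
For $y\in\Gamma_Y$ let $L_y$ be the term of index $q$ in the canonical tower at $y$. For $x\in\Gamma_X$ let $s_x\in\cF_x$ correspond to $\prod_{f(y)=x}L_y$. Over a small neighborhood of $x$ it is represented by a factorization of index $q$. The graph $\Gamma_Y$ has finitely many branches at each point over $x$. So by Lemma \ref{lem:open} this representative has germ $s_{x'}$ at all $x'\in\Gamma_X$ near $x$.

Thus the $s_x$ form a section of $\cF$ over the closed set $\Gamma_X$. Since $X$ is paracompact, this section extends to a neighborhood \cite[II, 3.3.1]{God}. We shrink the neighborhood to a standard set avoiding the branch points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The germ of a factorization as in the statement is prescribed at each point of $\Gamma_X$. So uniqueness follows from the identity principle.

Suppose that the factorization exists. Then (a) holds by Lemma \ref{lem:open}. Let $D$ be a component of $Y\setminus\Gamma_Y$. By the same lemma, the factorization is canonical at $\eta_\rho\in D$ for $\rho$ close to $1$. Such a point is the only point of $D$ in its fibre, so $D\to g(D)\to f(D)$ has index $q$. Now Lemma \ref{lem:disc} and \eqref{eq:zeros} give $N_q(D)=0$.

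Conversely, assume (a) and take the factorization over $V$ from Lemma \ref{lem:germ}. Its second factor is \'etale because $f$ is \'etale over $V$. By Lemma \ref{lem:open} it is canonical at the points $\eta_\rho$ near the boundary of any component $D$ of $Y\setminus\Gamma_Y$. So the hypothesis of Lemma \ref{lem:disc} holds for $f|_D$.

Let $D'$ be a component of $X\setminus\Gamma_X$ such that $N_q(D)=0$ for every $D$ over $D'$. Applying Lemma \ref{lem:disc} to each such $D$, we get a factorization of index $q$ over $D'$ with \'etale second factor. Take a type 2 point $x'=\eta_{\rho}$ of $D'$ with $\rho$ close to $1$. Both factorizations are canonical at all points over $x'$, so they have the same germ at $x'$. By the identity principle they agree over the connected set $V\cap D'$.

The discs $D'$ are pairwise disjoint, so all these factorizations glue to one over $V\cup\bigcup D'$. This proves the last assertion of the theorem. If (b) holds, this union is $X$.
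\end{proof}

\begin{cor}\label{cor:finest}
Let $q_1<\dots<q_m$ be the integers satisfying \emph{(a)} and \emph{(b)}. Their factorizations fit into a unique chain
$$
Y\to Z_{q_1}\to\dots\to Z_{q_m}\to X .
$$
If $\Gamma$ is radializing, then \emph{(b)} follows from \emph{(a)}.
\end{cor}
\begin{proof}
The subalgebras are nested at a point of $\Gamma_X$, hence everywhere. If $\Gamma$ is radializing and (a) holds, then $q$ is a local degree of the profile of each $f|_D$. So $f^{[q]}$ has no zero in $D$.
\end{proof}

\begin{rmk}
Suppose that $f$ is uniformly weakly $n$-radial, and let $q$ be one of its $n$ highest slopes. Then $q$ is a slope of the valuation polygon at every rational point $a$, so $f^{[q]}(a)\ne0$. Also, $q$ is a local degree of the profile at the type 2 points of $\Gamma_Y$. The same then holds at the type 3 points, near which the profile varies monomially. So (a) and (b) hold, and we recover the factorizations of \cite[Theorem 4.9 and Corollary 4.13]{Boj}.
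\end{rmk}

\begin{exa}\label{exa:basic}
Let $k$ have characteristic $p$. Put $m=2p-1$ and
$$
f_\epsilon=w^{mp}+w,\qquad w=T^p-\epsilon T,\qquad 0<|\epsilon|\le1 .
$$
Fix $1<R_0<R$ in $|k^*|$. Let $Y$ be the disc $|T|<R$ and let $\Gamma_Y=\{\eta_\rho\mid R_0\le\rho<R\}$. The morphism $f_\epsilon$ is \'etale. It has degree $mp^2$ on the disc $|T|<R_0$ and degree $p^2$ on the other components of $Y\setminus\Gamma_Y$. So it is not uniformly weakly $n$-radial for any $n\ge1$. With $V=U^p-\epsilon U$ we have
\begin{equation}\label{eq:example}
f_\epsilon(T+U)-f_\epsilon(T)=V-w^{2p(p-1)}V^p+\sum_{j=2}^m\binom mj w^{(m-j)p}V^{jp}.
\end{equation}
For $|T|>1$ the roots in $V$ are $0$, then $p-1$ roots with $|V|=|w|^{-2p}$, and the remaining ones with $|V|=|w|$.

If $|\epsilon|^{p/(p-1)}<R^{-2p^2}$, the $p$ roots $U$ of $V=0$ are smaller than all the others. So the factorization through $w$ is canonical along $\Gamma_Y$, and (a) and (b) hold for $q=p$.

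If $\epsilon=1$, there are exactly $p$ roots with $|U|<1$, so (a) still holds for $q=p$. But $f_1^{[p]}=1+w^{2p(p-1)}$ has $2p^2(p-1)$ zeros in the disc $|T|<R_0$. So (a) does not imply (b).
\end{exa}

\subsection{Arbitrary factorizations}
\subsubsection{}
On a radializing skeleton there is no obstruction, even for factorizations which are not canonical and whose local degrees vary.

\begin{thm}\label{thm:localglobal}
Suppose that $f$ is radial on every component of $Y\setminus\Gamma_Y$. Then every factorization of $f$ over a standard set $V$ extends uniquely to $X$.
\end{thm}
By Theorem \ref{thm:temkin}(5), this applies to every finite \'etale morphism once $\Gamma$ is large enough.
\begin{proof}
Let $D'$ be a component of $X\setminus\Gamma_X$ not contained in $V$, and put $A':=V\cap D'$. By Theorem \ref{thm:radial}, the cover $f^{-1}(D')\to D'$ is \'etale and is split by a connected Galois cover $\widetilde D\to D'$ whose group $G$ is a $p$-group.

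We show that $\widetilde D$ stays connected over $A'$, by a well-known argument (compare \cite[\S3]{Wew}). If it does not, the stabilizer of a component over $A'$ lies in a normal subgroup of index $p$. This gives a connected \'etale cover of $D'$ of degree $p$ which is trivial over $A'$. Gluing it to a trivial cover, we get a connected \'etale cover of degree $p$ of the projective line, which is impossible.

Hence the factorizations over $A'$ and those over $D'$ both correspond to the $G$-stable partitions of a fibre of $f$. So the given factorization extends uniquely over each $D'$.
\end{proof}

\subsubsection{}
On an arbitrary skeleton, neither of the two requirements on the factorization in Theorem \ref{thm:global} can be dropped from a criterion in terms of profiles.

\begin{exa}\label{exa:noncanonical}
Take $f=f_1$ in Example \ref{exa:basic}, and let $A$ be the annulus $1<|T|<R$. Substituting $V=w^{-2p}v$ in \eqref{eq:example} gives the equation
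$$
v-v^p+\sum_{j=2}^m\binom mj w^{-p(2p+1)(j-1)}v^{jp}=0 .
$$
By Hensel's lemma it has $p$ solutions in $\mathbb F_p[[w^{-1}]]$. Each gives an automorphism $T\mapsto T+U$ of $A$ preserving $f$, where $U=-\sum_{i\ge0}V^{p^i}$. These are all such automorphisms with $|U|<1$, so they form a group of order $p$. Let $\sigma$ be a generator. As $U$ depends only on $w$, the map $\sigma$ commutes with $\tau:T\mapsto T+1$.

The quotients of $A$ by $\langle\tau\rangle$ and by $\langle\tau\sigma\rangle$ give two factorizations of index $p$ over the standard set $f(A)$. In both, the points of each orbit are at mutual distance $1$. So their factors have the same profiles at corresponding points. The first factorization extends to $Y$, through $w$. Suppose that the second did. Its first factor would be an \'etale morphism of open discs of degree $p$, hence Galois by Theorems \ref{thm:temkin}(4) and \ref{thm:radial}. Then $\tau\sigma$ would extend to $Y$. This is false, because $T+1+U$ involves negative powers of $T$.
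\end{exa}

\begin{exa}\label{exa:ramified}
Let $k$ have characteristic $p>2$. On the closed unit disc, with $\Gamma_Y=\{\eta_1\}$, consider
$$
f=w^2+\lambda T,\qquad w=T^p-\epsilon T,\qquad |\lambda|<|\epsilon|<1 .
$$
The profile of $f$ at $\eta_1$, and on an initial segment of every branch, does not depend on $\lambda$. For $\lambda=0$ the factorization through $w$ is canonical at $\eta_1$, and its second factor is ramified. For $\lambda\ne0$ there is no factorization of index $p$. Indeed, the second factor would be a connected double cover of the disc, hence ramified over some $c\in k^\circ$. Then $f-c=G^2$ for a monic polynomial $G$ of degree $p$. But $(G-w)(G+w)=\lambda T-c$ is impossible, since $G+w$ has degree $p$.
\end{exa}

\section{Harmonicity and the existence of factorizations}
\subsection{The local formula}
We keep the setting of Section 4 and write $\gen(y)$ for the genus of the residue curve at a type 2 point $y$. We use the local Riemann--Hurwitz formula of Cohen, Temkin and Trushin \cite[Theorem 4.5.4]{CTT}. For a finite morphism $h$ and an interior point $z$ of type 2 it reads, with our orientation of slopes,
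\begin{equation}\label{eq:RH}
\sum_{\vv}\big(\partial_\vv\delta_h+d_\vv-1\big)=2\gen(z)-2-\deg(h,z)\big(2\gen(h(z))-2\big),
\end{equation}
where $\vv$ runs over all branches at $z$. The idea of applying it to the canonical factors is that of \cite[Theorem 5.5]{Boj}. What we add is the sign of the terms off the skeleton and the meaning of their vanishing.

\begin{thm}\label{thm:harmonic}
Assume condition \emph{(a)} of Theorem \ref{thm:global}. Let $y\in\Gamma_Y$ be an interior point of type 2 and let $x=f(y)$. Then
\begin{equation}\label{eq:balance}
q\,(2\gen(y)-2)-\deg(f,y)\,(2\gen(x)-2)-\sum_{\vt\subset\Gamma_Y}N_q(\vt)=\sum_DN_q(D)\ \ge\ 0 .
\end{equation}
Here $\vt$ runs over the branches of $\Gamma_Y$ at $y$, and $D$ over the components of $Y\setminus\Gamma_Y$ attached to $y$. If $Y$ has no boundary, the factorization of Theorem \ref{thm:global} exists if and only if the left-hand side vanishes at every type 2 point of $\Gamma_Y$.
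\end{thm}
\begin{proof}
Take the factorization of Lemma \ref{lem:germ} and put $z=g(y)$. The profile $\pf_{g,y}$ has top degree $q=\deg(g,y)$, so $g$ has degree $q$ along almost all branches at $y$. Hence the map of residue curves is purely inseparable of degree $q$. It follows that $\gen(z)=\gen(y)$, and that $g$ induces a bijection $\vt\mapsto\vv$ on branches, with degree $q$ along each.

By Lemma \ref{lem:open}, $a_q=\delta_h\circ g$ on each branch near $y$. So $\partial_\vt a_q=q\,\partial_\vv\delta_h$. Also $d_\vt=q\,d_\vv$. Thus $N_q(\vt)$ is $q$ times the term of $\vv$ in \eqref{eq:RH}, and multiplying \eqref{eq:RH} by $q$ gives the equality in \eqref{eq:balance}. Each $N_q(D)$ is nonnegative by \eqref{eq:zeros}. The last assertion follows from Theorem \ref{thm:global}.
\end{proof}

\subsection{The global formula}
Suppose that $Y$ and $X$ have no boundary and that $\Gamma_Y$ is a finite graph, possibly with open ends. Let $\val(y)$ be the number of branches of $\Gamma_Y$ at $y$, and put $\chi(Y):=\sum_y(2-2\gen(y)-\val(y))$, summed over the vertices. Define $\chi(X)$ in the same way.

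\begin{cor}\label{cor:count}
Assume \emph{(a)}, and assume that $a_q$ is monomial near each end $e$ of $\Gamma_Y$, with logarithmic slope $s_e$ towards that end. Then
$$
\sum_DN_q(D)=\deg(f)\,\chi(X)-q\,\chi(Y)+\sum_es_e ,
$$
where $D$ runs over all components of $Y\setminus\Gamma_Y$. The factorization of Theorem \ref{thm:global} exists if and only if this number is zero.
\end{cor}
\begin{proof}
Enlarge the vertex sets, compatibly with $f$, so that $a_q$ is monomial on every edge. At the other type 2 points of $\Gamma_Y$ the left-hand side of \eqref{eq:balance} vanishes. At a vertex $y$ with image $x$ we have $\sum_{\vt\subset\Gamma_Y}d_\vt=\deg(f,y)\val(x)$, because $\Gamma_Y=f^{-1}(\Gamma_X)$. Now sum \eqref{eq:balance} over the vertices. The two slopes of $a_q$ on a compact edge cancel, and an end $e$ contributes $s_e$. This gives the formula, and the last assertion follows from \eqref{eq:zeros} and Theorem \ref{thm:global}.
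\end{proof}

\end{document}
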